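\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cd}{cd}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nc}{\mathcal{N}}

\begin{document}

\begin{abstract}
A pro-$2$ group is smooth if it satisfies a formal version of Hilbert's Theorem 90.
We prove that the lemma of Bass and Tate on quadratic extensions holds in the mod-$2$ cohomology of every such group, of any rank.
It follows that corestriction preserves sums of cup products of classes of degree one.
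For smooth pro-$2$ groups, the weak Bloch-Kato property of De Clercq and Florence is therefore equivalent to generation in degree one. In cohomological dimension two it implies Koszulity.
We also verify the conclusion of their Smoothness Conjecture at the prime $2$ for three families of classes, including all classes that come from symmetric groups.
The conjecture itself is not settled here.
\end{abstract}

\title[A Formal Bass-Tate Lemma]{The Bass-Tate Lemma for Smooth Pro-$2$ Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\[\text{\bf``How much of Galois cohomology follows from Hilbert's Theorem 90?''}\]
De Clercq and Florence \cite{DCF} made this question precise.
They isolated the lifting property that Kummer theory gives to an absolute Galois group, and called a profinite group with this property $1$-smooth.
Their Smoothness Conjecture predicts that such a group is {\bf weakly Bloch-Kato}: its mod-$p$ cohomology classes are sums of {\bf corestrictions} of cup products of classes of degree one.

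For a field containing the $p^{\text{th}}$ roots of unity, the norm residue theorem says more, since no corestrictions are needed.
In \cite{DCF} they are removed by the lemma of Rosset and Tate \cite{RT}.
That lemma, like its predecessor due to Bass and Tate \cite{BT}, is proved by computing with polynomials over the field, and the proof has no meaning for an abstract group.
This leaves the problem of whether corestrictions can be removed using smoothness alone.

In this paper we solve that problem for all pro-$2$ groups.
The solution falls short of the Smoothness Conjecture, which we neither prove nor disprove, even in degree two.
It shows that for pro-$2$ groups the conjecture is equivalent to the statement without corestrictions, and it proves that statement for several families of classes.

\subsection{Overview}

Smooth groups are also called $1$-cyclotomic \cite{QW}.
The Smoothness Conjecture was verified for $p$-adic analytic pro-$p$ groups by Quadrelli \cite{Q1} and for right-angled Artin pro-$p$ groups by Snopce and Zalesskii \cite{SZ}; see also \cite{Q2}.
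Both proofs classify the smooth groups in the given family.
There is no general reduction to fields.
For instance, the pro-$2$ completion of an orientable surface group of genus at least two is smooth, but it is not a maximal pro-$2$ Galois group, by Pstr\k{a}gowski's Theorem 1.4 in \cite{Pst}.

Two earlier works are closest to ours in method.
Positselski \cite{Pos} derived exact sequences in Galois cohomology from exact sequences of permutation modules, including sequences for dihedral groups, and we use this idea in \S\ref{sec:perm}.
Merkurjev and Scavia \cite{MS} showed that a formal Hilbert 90 forces defined triple Massey products to vanish.
The description of biquadratic kernels in Lemma \ref{lem:biquadratic} is essentially their result at the prime $2$.
For Galois groups the statements of \S\ref{sec:cup} are classical facts about quaternion algebras, in the tradition of Albert.

Let us recall what has to be imitated.
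If $E|F$ is a quadratic extension and $x,y\in E^\times$, then $1,x,y$ are linearly dependent over $F$.
In the typical case $fx+gy=1$ for some $f,g\in F^\times$, and the Steinberg relation gives $(fx)\cup(gy)=0$.
We will show that classes playing the role of $f$ and $g$ exist in any smooth pro-$2$ group, although there is no addition available to produce them.

\subsection{Notation}

Homomorphisms and cochains are continuous throughout.
For a pro-$2$ group $G$ we write $H^n(G)=H^n(G,\F_2)$, and we denote cup products by juxtaposition.
We let $D^*(G)$ be the subalgebra of $H^*(G)$ generated by $H^1(G)$, and call its elements {\bf decomposable}.
Restriction maps are often omitted from formulas.

For $a\in H^1(G)$ we put $G_a=\ker(a)$.
If $a\neq0$, then the sequence $0\to\F_2\to\F_2[G/G_a]\to\F_2\to0$ and Shapiro's lemma give the exact sequence
\begin{equation}\label{eq:index2}
H^n(G)\xrightarrow{\res}H^n(G_a)\xrightarrow{\cor}H^n(G)\xrightarrow{\ a\ }H^{n+1}(G)\xrightarrow{\res}H^{n+1}(G_a).
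\end{equation}
In particular the kernel of $H^2(G)\to H^2(G_a)$ is $aH^1(G)$. This is also true when $a=0$.

\begin{defn}\label{defn:smooth}
A pro-$2$ group $G$ is {\bf smooth} if there is a character $\theta\colon G\to\Z_2^\times$ such that
\[ H^1(V,\Z/2^r(\theta))\to H^1(V) \]
is surjective for every open subgroup $V$ and every $r\geq1$.
It is {\bf weakly Bloch-Kato} if, for every open subgroup $V$, the group $H^*(V)$ is the sum of the groups $\cor_W^V D^*(W)$ over the open subgroups $W$ of $V$.
It is {\bf Bloch-Kato} if $H^*(V)$ is a quadratic algebra for every closed subgroup $V$.
\end{defn}

The cohomology of a closed subgroup, with finite coefficients, is the direct limit of the cohomology of the open subgroups containing it.
Hence closed subgroups of smooth groups are smooth.

\begin{thm}\label{thm:main}
Let $G$ be a smooth pro-$2$ group.
\begin{enumerate}
\item Let $U$ be an open subgroup of index $2$ and let $x,y\in H^1(U)$.
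Then there are $f,g\in H^1(G)$ such that
\[ (x+f)(y+g)=0 \quad\text{in } H^2(U). \]
Consequently $D^n(U)=D^{n-1}(G)\cdot H^1(U)$ for all $n\geq1$.
\item For every open subgroup $V$, one has $\cor_V^G D^*(V)\subset D^*(G)$.
\item The group $G$ is weakly Bloch-Kato if and only if $H^*(V)$ is generated in degree one for every closed subgroup $V$.
\item If $G$ is weakly Bloch-Kato and $\cd G\leq2$, then $H^*(V)$ is a Koszul algebra for every closed subgroup $V$. In particular $G$ is Bloch-Kato.
\end{enumerate}
\end{thm}

The next theorem needs no hypothesis beyond smoothness.

\begin{thm}\label{thm:classes}
Let $G$ be a smooth pro-$2$ group. The following classes are decomposable:
\begin{enumerate}
\item every class in $H^2(G)$ that vanishes on an open subgroup of index at most $4$;
\item every class in $H^2(G)$ that vanishes on an open normal subgroup with cyclic quotient;
\item every class, of any degree, pulled back along a homomorphism from $G$ to a finite symmetric group.
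\end{enumerate}
In case (1) the class is a sum of two cup products.
\end{thm}

\begin{remark}
Theorem \ref{thm:main}(2) does not extend to arbitrary profinite groups.
Let $\omega$ be a primitive cube root of unity and let $G=\Z_2[\omega]\rtimes\langle\omega\rangle$.
Every open subgroup is isomorphic to $G$ or to $\Z_2^2$, and $H^1(G,\F_2)=0$.
Thus the lifting condition of Definition \ref{defn:smooth} holds with $\theta=1$.
However, $H^2(G,\F_2)\cong\F_2$ is generated by the corestriction of a cup product on $\Z_2^2$.
\end{remark}

\section{Expressing Hilbert 90 through Permutation Modules}
\label{sec:perm}

For the rest of the paper, $G$ is a smooth pro-$2$ group and $\theta$ is as in Definition \ref{defn:smooth}.
Smoothness will be used only through the following lemma.

\begin{lem}\label{lem:lift}
Let $X$ be a finite $G$-set and let
\[ 0\to L\to\Z_2[X]\to M\to0 \]
be an exact sequence of $G$-modules with $2M=0$.
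Assume that $L$ is a direct summand of $\Z_2[Y]$ for some finite $G$-set $Y$.
Then $H^1(G,\F_2[X])\to H^1(G,M)$ is surjective.
\end{lem}

\begin{proof}
Let $V$ be an open subgroup and put $h_r=H^1(V,\Z/2^r(\theta))$.
We first check by induction on $r$ that $h_{r+1}\to h_r$ is surjective.
For $r=1$ this is the hypothesis.
Let $r\geq2$ and $u\in h_r$.
After subtracting the image of a suitable element of $h_{r+1}$, we may assume that $u$ vanishes in $h_1$.
Then $u$ comes from $h_{r-1}$ under the map induced by multiplication by $2$.
We lift its preimage to $h_r$ by induction and apply the corresponding map $h_r\to h_{r+1}$. The result is a lift of $u$.

The map $H^1(V,\Z_2(\theta))\to\varprojlim h_r$ is surjective (\cite{NSW} Theorem 2.7.5).
Hence $H^1(V,\Z_2(\theta))\to H^1(V)$ is surjective, which means that $H^2(V,\Z_2(\theta))$ has no $2$-torsion.
By Shapiro's lemma the same holds for $H^2(G,\Z_2[Y](\theta))$, and thus for its direct summand $H^2(G,L(\theta))$.

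Now twist the given sequence by $\theta$, which does not change $M$.
Since $H^1(G,M)$ is killed by $2$, the connecting map $H^1(G,M)\to H^2(G,L(\theta))$ is zero.
Therefore $H^1(G,\Z_2[X](\theta))\to H^1(G,M)$ is surjective, and this map factors through $H^1(G,\F_2[X])$.
\end{proof}

We will apply this to a module of order $8$.
Let $V\subset U\subset G$ be open subgroups with $[G:U]=[U:V]=2$.
Put $\Omega=G/V$ and
\[ M=\F_2[\Omega]\Big/\F_2\cdot\sum_{e\in\Omega}e. \]
The set $\Omega$ has three partitions into two pairs.
One of them consists of the fibers of $\pi\colon\Omega\to G/U$ and is fixed by $G$.
The other two form a $G$-set $\Pi=\{p_1,p_2\}$.
Let $Y$ be the $G$-set of the six two-element subsets of $\Omega$.

\begin{lem}\label{lem:resolution}
There is an exact sequence of $G$-modules
\[ 0\to\Z_2[Y]\xrightarrow{\ \partial\ }\Z_2[\Omega]\oplus\Z_2[\Pi]\xrightarrow{\ \rho\ }M\to0, \]
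where $\rho(e)$ is the class of $e$ for $e\in\Omega$, and $\rho(p_j)$ is the class of $e+e'$ for either pair $\{e,e'\}$ of $p_j$.
\end{lem}

\begin{proof}
The two pairs of $p_j$ have the same sum in $M$, so $\rho$ is well defined. It is equivariant and surjective.
Define an equivariant map $\partial$ by
\[
\partial\{e,e'\}=
\begin{cases}
e+e'-p_j & \text{if $\{e,e'\}$ is a pair of $p_j$,}\\
e+e'-p_1-p_2 & \text{if $\{e,e'\}$ is a fiber of $\pi$.}
\end{cases}
\]
For a suitable numbering $\Omega=\{e_1,e_2,e_3,e_4\}$, the cokernel of $\partial$ is defined by the relations
\[ e_1+e_2=e_3+e_4=p_1,\qquad e_2+e_3=e_4+e_1=p_2,\qquad e_1+e_3=e_2+e_4=p_1+p_2. \]
These relations hold in $M$, so $\rho\partial=0$.

In the cokernel, the sum $e_1+e_2+e_3+e_4$ is equal to each of $2p_1$, $2p_2$ and $2p_1+2p_2$.
Hence $2p_1=2p_2=0$, and
\[ 2e_1=(e_1+e_2)+(e_1+e_3)-(e_2+e_3)=2p_1=0. \]
The cokernel is generated by $e_1,p_1,p_2$, so it has at most $8$ elements.
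As $M$ has $8$ elements, $\rho$ identifies the cokernel with $M$.
Finally, $\partial$ is a map between free $\Z_2$-modules of rank $6$ with finite cokernel, so it is injective.
\end{proof}

\section{Cup Products with Trivial Corestriction}
\label{sec:cup}

In this section we translate Lemma \ref{lem:resolution} into a statement about cup products and draw two consequences.

\begin{prop}\label{prop:slot}
Let $U$ be an open subgroup of index $2$, and let $x,y\in H^1(U)$ satisfy $\cor_U^G(xy)=0$.
Then $xy=xf$ for some $f\in H^1(G)$.
\end{prop}

\begin{proof}
We may assume that $x\neq0$.
Take $V=\ker(x)$ in the construction above.
Inducing the sequence $0\to\F_2\to\F_2[U/V]\to\F_2\to0$ from $U$ to $G$ gives
\begin{equation}\label{eq:induced}
0\to\F_2[G/U]\xrightarrow{\pi^*}\F_2[\Omega]\xrightarrow{\pi_*}\F_2[G/U]\to0.
\end{equation}
Under Shapiro's isomorphism, its connecting map $H^1(U)\to H^2(U)$ is multiplication by $x$.
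Dividing each of the first two terms by the sum of its basis elements, we obtain
\begin{equation}\label{eq:quotient}
0\to\F_2\to M\xrightarrow{\pi_*}\F_2[G/U]\to0.
\end{equation}
The quotient map $\F_2[G/U]\to\F_2$ is the augmentation, which induces corestriction.
Thus the connecting map $H^1(U)\to H^2(G)$ of \eqref{eq:quotient} sends $z$ to $\cor(xz)$.
By hypothesis, $y$ therefore comes from $H^1(G,M)$.

By Lemmas \ref{lem:lift} and \ref{lem:resolution}, we can write $y=y_1+y_2$, where $y_1$ comes from $H^1(G,\F_2[\Omega])$ and $y_2$ comes from $H^1(G,\F_2[\Pi])$.
The long exact sequence of \eqref{eq:induced} shows that $xy_1=0$.
Each pair of $p_j$ meets both fibers of $\pi$, so $\pi_*\rho(p_j)$ is the sum of the two elements of $G/U$.
Hence $\F_2[\Pi]\to\F_2[G/U]$ factors through the diagonal map $\F_2\to\F_2[G/U]$, which induces restriction.
It follows that $y_2$ is the restriction of some $f\in H^1(G)$, and $xy=xf$.
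\end{proof}

\begin{lem}\label{lem:biquadratic}
For $b,c\in H^1(G)$, the kernel of $H^2(G)\to H^2(G_b\cap G_c)$ is $bH^1(G)+cH^1(G)$.
\end{lem}

\begin{proof}
One inclusion is clear, and by \eqref{eq:index2} we may assume that $b\neq0$.
Let $\gamma$ lie in the kernel.
Applying \eqref{eq:index2} to the group $G_b$, we find $y\in H^1(G_b)$ with $\gamma|_{G_b}=cy$.
Since $\cor\circ\res=0$, Proposition \ref{prop:slot} gives $f\in H^1(G)$ with $\gamma|_{G_b}=cf$.
Then $\gamma+cf$ vanishes on $G_b$, so it lies in $bH^1(G)$.
\end{proof}

\begin{lem}\label{lem:albert}
Let $0\neq a\in H^1(G)$ and $\gamma\in H^2(G)$.
Assume that $\gamma|_{G_a}=xy$ with $x,y\in H^1(G_a)$.
Then $\gamma=au+fv$ for some $f,u,v\in H^1(G)$.
\end{lem}

\begin{proof}
We have $\cor(xy)=\cor(\res\gamma)=0$.
By Proposition \ref{prop:slot}, $\gamma|_{G_a}=xf$ for some $f\in H^1(G)$.
Thus $\gamma$ vanishes on $G_a\cap G_f$, and Lemma \ref{lem:biquadratic} applies.
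\end{proof}

\section{Proof of Main Theorems}

To use Proposition \ref{prop:slot} for an arbitrary product $xy$, we must first make its corestriction vanish by adding classes from $G$ to $x$ and $y$.
The following lemma makes this possible.

\begin{lem}\label{lem:cor}
Let $U$ be an open subgroup of index $2$ and let $x,y\in H^1(U)$.
Then
\[ \cor(xy)\in\cor(x)H^1(G)+\cor(y)H^1(G). \]
\end{lem}

\begin{proof}
Put $b=\cor(x)$, $c=\cor(y)$ and $W=G_b\cap G_c$.
By Lemma \ref{lem:biquadratic} it suffices to show that $\cor(xy)$ vanishes on $W$.

Assume first that $W\not\subset U$.
Then $G=WU$, and the double coset formula gives
\[ \res^G_W\circ\cor_U^G=\cor_{W\cap U}^W\circ\res^U_{W\cap U}. \]
Since $b|_W=0$, the class $x|_{W\cap U}$ has trivial corestriction.
By \eqref{eq:index2} it is the restriction of some $x'\in H^1(W)$.
The projection formula then gives $\cor(xy)|_W=x'\cdot c|_W=0$.

Assume next that $W\subset U$, and pick $\sigma\in G\smallsetminus U$.
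On $H^*(U)$ one has $\res\circ\cor=1+\sigma$.
Hence $x$ and $\sigma x$ agree on $W$, and so do $y$ and $\sigma y$.
Therefore $\cor(xy)|_W=(xy+\sigma x\cdot\sigma y)|_W=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By Lemma \ref{lem:cor} there are $f,h\in H^1(G)$ with $\cor(xy)=\cor(x)h+\cor(y)f$.
By the projection formula and $\cor\circ\res=0$,
\[ \cor\big((x+f)(y+h)\big)=\cor(xy)+\cor(x)h+\cor(y)f=0. \]
Proposition \ref{prop:slot} gives $h'\in H^1(G)$ with $(x+f)(y+h)=(x+f)h'$.
We take $g=h+h'$.

The resulting relation reads $xy=gx+f(y+g)$.
Applying it to the first two factors of a product of $n\geq2$ classes, we get $D^n(U)=H^1(G)\cdot D^{n-1}(U)$.
The second assertion follows by induction on $n$.

(2) If $V$ has index $2$ and $n\geq1$, then (1) and the projection formula give
\begin{equation}\label{eq:corD}
\cor D^n(V)=D^{n-1}(G)\cdot\cor H^1(V)\subset D^n(G).
\end{equation}
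There is nothing to prove in degree $0$.
An arbitrary open subgroup is joined to $G$ by a finite chain of open subgroups, each of index $2$ in the next.
All of them are smooth, so we conclude by transitivity of corestriction.

(3) Assume that $G$ is weakly Bloch-Kato.
Applying (2) to an open subgroup $V$ in place of $G$ gives $H^*(V)=D^*(V)$.
This equality passes to closed subgroups by taking direct limits.
The converse is immediate.

(4) By (3) the hypotheses pass to closed subgroups, so it suffices to treat $A=H^*(G)$.
For $0\neq a\in A^1$, the sequence \eqref{eq:index2} gives $\Ann(a)=\cor H^*(G_a)$.
By (3) and \eqref{eq:corD}, this ideal is generated in degree one.
It contains $A^2$, because $A^3=0$.

We finish with the Koszul filtration argument of \cite{CTV}.
For a subspace $T\subset A^1$, we claim that $\Tor_i^A(A/TA,\F_2)$ is concentrated in internal degree $i$.
This is clear for $i=0$.
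Let $i\geq1$, and assume the claim for $i-1$ and all $T$.

For $a\in A^1\smallsetminus T$, consider the graded ideal $J=\{\xi\in A: a\xi\in TA\}$.
It vanishes in degree $0$ and contains $\Ann(a)$, so $A^2\subset J^1A^1$.
Therefore $J=J^1A$.
With $T'=T+\F_2a$, multiplication by $a$ gives an exact sequence of graded modules
\[ 0\to(A/J^1A)(-1)\to A/TA\to A/T'A\to0, \]
and hence an exact sequence
\[ \Tor_i^A(A/TA,\F_2)\to\Tor_i^A(A/T'A,\F_2)\to\Tor_{i-1}^A(A/J^1A,\F_2)(-1). \]
The last term is concentrated in degree $i$.
Starting from $T=0$, we obtain the claim for finite-dimensional $T$ by induction on the dimension, and then for all $T$ by taking direct limits.
The case $T=A^1$ says that $A$ is Koszul, and Koszul algebras are quadratic.
\end{proof}

For the second theorem we need the Evens norm $\Nc\colon H^n(U)\to H^{2n}(G)$ of an open subgroup $U$ of index $2$.
We use the following standard facts (\cite{Evens}, Chapters 5 and 6).
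For $\sigma\in G\smallsetminus U$ and homogeneous classes $\xi,\eta$,
\begin{equation}\label{eq:norm}
\Nc(\xi\eta)=\Nc(\xi)\Nc(\eta),\qquad \res\Nc(\xi)=\xi\cdot\sigma\xi,\qquad
\Nc(\xi+\eta)=\Nc(\xi)+\Nc(\eta)+\cor(\xi\cdot\sigma\eta),
\end{equation}
where $\xi$ and $\eta$ have the same degree in the last formula.
Both $\Nc$ and $\cor$ commute with pullback along a homomorphism whose image is not contained in the subgroup of index $2$.

We also use Nakaoka's description of the cohomology of a wreath product, from the same chapters.
Let $P$ be a finite group, and let $a$ be the character of $P\wr C_2$ with kernel $P\times P$.
Then $H^*(P\wr C_2,\F_2)$ is spanned by the classes $\cor(\xi)$ and $a^i\Nc(\xi)$, with $i\geq0$ and $\xi\in H^*(P\times P,\F_2)$ homogeneous.

\begin{proof}[Proof of Theorem \ref{thm:classes}]
(1) The case of index at most $2$ follows from \eqref{eq:index2}.
Suppose that $\gamma$ vanishes on a subgroup $V$ of index $4$, and choose $U$ of index $2$ containing $V$.
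Applying \eqref{eq:index2} to $V\subset U$ shows that $\gamma|_U$ is a single cup product.
Now use Lemma \ref{lem:albert}.

(2) Let $C$ be the cyclic quotient, and define $M$ by $0\to\F_2\to\F_2[C]\to M\to0$.
The given class is $\delta(u)$ for some $u\in H^1(G,M)$, where $\delta$ is the connecting map.
Let $X$ be the $C$-set underlying $M$, and let $L$ be the kernel of the tautological map $\Z[X]\to M$.
For each subgroup $C'$ of $C$, this map is surjective on $C'$-invariants and $H^1(C',\Z[X])=0$.
Hence $H^1(C',L)=0$.
By a theorem of Endo and Miyata \cite{EM}, a lattice over a finite cyclic group with this vanishing property is a direct summand of a permutation lattice.

After tensoring with $\Z_2$ we may therefore apply Lemma \ref{lem:lift}.
Decomposing $X$ into orbits, we get
\[ u=\sum_i\cor_{V_i}^G(y_i\cup m_i) \]
with $V_i$ open, $y_i\in H^1(V_i)$ and $m_i\in M^{V_i}$.
Thus $\delta(u)=\sum_i\cor_{V_i}^G(y_i\cdot\delta m_i)$, where $\delta m_i\in H^1(V_i)$.
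This class is decomposable by Theorem \ref{thm:main}(2).

(3) We first show that $\Nc D^n(U)\subset D^{2n}(G)$ when $U$ has index $2$.
For $x\in H^1(U)$, the restriction of $\Nc(x)$ is the single cup product $x\cdot\sigma x$.
So $\Nc(x)$ is decomposable by Lemma \ref{lem:albert}.
The general case follows from \eqref{eq:norm} and Theorem \ref{thm:main}(2).

Call a finite $2$-group $P$ {\bf admissible} if $\phi^*H^*(P)\subset D^*(G')$ for every smooth pro-$2$ group $G'$ and every homomorphism $\phi\colon G'\to P$.
The trivial group is admissible.
By the K\"unneth formula, so is a product of two admissible groups.

Let $P$ be admissible and let $\phi\colon G'\to P\wr C_2$ be a homomorphism.
If its image lies in $P\times P$, then all classes pulled back along $\phi$ are decomposable.
Otherwise $U=\phi^{-1}(P\times P)$ is a smooth subgroup of index $2$, and $\phi^*H^*(P\times P)\subset D^*(U)$.
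By Nakaoka's description, $\phi^*H^*(P\wr C_2)$ is then spanned by classes $\cor(\xi)$ and $(\phi^*a)^i\Nc(\xi)$ with $\xi\in D^*(U)$.
These are decomposable, so $P\wr C_2$ is admissible.

A Sylow $2$-subgroup of a finite symmetric group is a product of iterated wreath products of copies of $C_2$, and is thus admissible.
Every homomorphism from $G$ to a finite symmetric group factors through such a subgroup.
\end{proof}

\end{document}
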